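\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Ainf}{A_\infty^{\mathrm{sc}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\op}[1]{|#1|_{\mathrm{op}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Multiplier weak-type inequalities]
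{Necessary conditions and sharp constants for multiplier weak-type
inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for $1<p<\infty$ the multiplier weak-type inequality of
Muckenhoupt and Wheeden holds for the Hilbert transform, or for all
the Riesz transforms, if and only if the weight is in $A_p$. This
converse to a theorem of Cruz-Uribe and Sweeting holds for scalar and
matrix weights, with a sharp bound on the $A_p$ characteristic. We
also improve their scalar and matrix estimates for fractional
integrals and fractional maximal operators, and find the sharp power
of the $A_{p,q}$ characteristic for all $1\le p<n/\alpha$. Finally, we
characterize the scalar weights for which the fractional integral
satisfies a multiplier weak-type inequality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which weights satisfy multiplier weak-type
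inequalities for singular and fractional integrals, and with what
constants. We begin with the background. Definitions are collected in
Section~\ref{section:prelim}.

Given $1\le p<\infty$, a weight $w$ and an operator $T$, the
\emph{multiplier weak-type inequality} is
\begin{equation}\label{eqn:weak-mult}
 |\{x\in\rn: |w(x)^{\frac1p}T(fw^{-\frac1p})(x)|>\lambda\}|
 \le \frac{C}{\lambda^p}\int_\rn |f|^p\,dx.
\end{equation}
Muckenhoupt and Wheeden~\cite{MW} proved it on the line for
$w\in A_p$, with $T$ the maximal operator or the Hilbert transform.
Cruz-Uribe, Martell and P\'erez~\cite{CMP} treated general singular
integrals on $\rn$. The inequality also makes sense for matrix
weights. Quantitative matrix estimates were found for $p=1$
in~\cite{CIMPR}, and for $p>1$ by Cruz-Uribe and
Sweeting~\cite[Theorems~1.5 and~1.6]{CS}, who proved the following.

\begin{theorem}\label{thm:CS}
Let $1<p<\infty$, $W\in\A_p$, and let $T$ be a Calder\'on--Zygmund
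singular integral. Then
\[
 \|W^{\frac1p}T(W^{-\frac1p}\,\cdot)\|_{L^p\to L^{p,\infty}}
 \le C(n,d,p,T)[W]_{\A_p}^{\frac1p}[W]_{\Ainf}.
\]
The Christ--Goldberg maximal operator obeys the same bound.
\end{theorem}

The best powers of the $A_p$ characteristic in these inequalities are
now known. For the maximal operator the power is
$\min(\frac2p,\frac1{p-1})$, by work of Lerner, Li, Ombrosi and
Rivera-R\'ios~\cite{LLOR2} and of Cen and Lu~\cite{CL}. For singular
integrals, Bu, Yang and Yuan~\cite{BYY}, building on~\cite{LLOR2},
showed that it is $\max(1,\frac2p)$ for scalar weights and
$1+\min(\frac1p,\frac1{p(p-1)})$ for matrix weights. When $p=1$ it is
$2$; see~\cite{LLOR1}.

All of these results assume the $A_p$ condition, and one may ask, as
Muckenhoupt and Wheeden did, what the right hypothesis is. For the
maximal operator it is weaker than $A_p$. The weight $|x|^{-1}$ on
$\R$ is admissible~\cite{MW}, and Sweeting~\cite{Sw} proved that for
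$p>1$ the admissible weights form the larger class $A_p^*$, defined by
replacing $w(Q)$ with $\|w\chi_Q\|_{L^{1,\infty}}$ in the $A_p$
condition. For the Hilbert transform, \cite{MW} gives a necessary
condition and shows that $|x|^{-1}$ is admissible when $p=1$. To our
knowledge the admissible weights have not been identified for any $p$.

\medskip

Our main results are of two kinds. The first settles this question
for all $p>1$, and turns Theorem~\ref{thm:CS} for singular integrals
into a characterization. Let $R_1,\dots,R_n$ be the Riesz transforms,
so that $R_1$ is the Hilbert transform when $n=1$. For a scalar or
matrix weight put
\[
 \NN_p(W):=\max_{1\le j\le n}
 \|W^{\frac1p}R_j(W^{-\frac1p}\,\cdot)\|_{L^p\to L^{p,\infty}}.
\]
We do not assume that weights are locally integrable. Accordingly, we
compute this norm only over those $f\in L^p$ for which
$W^{-\frac1p}f\in L^\infty_c$.

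\begin{theorem}\label{thm:sio-scalar}
Given $1<p<\infty$ and a weight $w$, the following are equivalent:
\begin{enumerate}
\item $w\in A_p$;
\item \eqref{eqn:weak-mult} holds for every Calder\'on--Zygmund
singular integral;
\item \eqref{eqn:weak-mult} holds for $R_1,\dots,R_n$.
\end{enumerate}
Moreover, $[w]_{A_p}\le C(n,p)\,\NN_p(w)^{pp'}$.
\end{theorem}

\begin{theorem}\label{thm:sio-matrix}
Given $1<p<\infty$ and a $d\times d$ matrix weight $W$, we have
$\NN_p(W)<\infty$ if and only if $W\in\A_p$. Moreover,
\begin{equation}\label{eqn:sio-matrix}
 [W]_{\A_p}\le C(n,d,p)\,\NN_p(W)^{pp'}.
\end{equation}
\end{theorem}

The exponent $pp'$ is sharp: see Theorem~\ref{thm:sharp} below.
Together with~\cite{BYY}, this gives for the Hilbert transform $H$ and
every scalar weight
\[
 [w]_{A_p}^{\frac1{pp'}}\lesssim
 \|w^{\frac1p}H(\cdot\,w^{-\frac1p})\|_{L^p\to L^{p,\infty}}
 \lesssim [w]_{A_p}^{\max(1,\frac2p)},
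\]
and neither power can be improved.

\begin{remark}
Since $A_p$ weights satisfy the strong-type
inequality~\cite{HMW,Go}, the multiplier weak-type inequality for the
Riesz transforms implies the strong one when $p>1$. The weight
$|x|^{-1}$ shows that this is false for the maximal operator, and that
Theorem~\ref{thm:sio-scalar} is false for $p=1$. The usual necessity
argument, which tests one cube at a time, yields only $A_p^*$. To
reach $A_p$ we use that the Riesz transforms of a characteristic
function $\chi_E$ cannot all be small: together they exceed $\tau$ on
a set of measure about $|E|/\tau$, for every small $\tau$. This leads
to a self-improving inequality for the rearrangements of the weight.
\end{remark}

\medskip

Our second group of results concerns the fractional integral
$I_\alpha$ and the fractional maximal operators. Whenever $\alpha$
appears we assume that
\begin{equation}\label{eqn:range}
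 0<\alpha<n,\qquad 1\le p<\frac n\alpha,\qquad
 \frac1p-\frac1q=\frac\alpha n.
\end{equation}
In~\cite[Theorems~1.8 and~1.9]{CS} the multiplier weak $(p,q)$ norms
of these operators were bounded by
$[W]_{\A_{p,q}}^{1/q}[W^q]_{\Ainf}$. We lower the power of the second
factor for every choice of the parameters.

\begin{theorem}\label{thm:frac-scalar}
Given $\alpha,p,q$ as in~\eqref{eqn:range} and $w\in A_{p,q}$,
\begin{align*}
 \|wI_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}
 &\le C(n,\alpha,p)[w]_{A_{p,q}}^{\frac1q}
 [w^q]_{A_\infty}^{\max(\frac1q,\frac1{p'})},\\
 \|wM_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}
 &\le C(n,\alpha,p)[w]_{A_{p,q}}^{\frac1q}[w^q]_{A_\infty}^{\frac1q}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:frac-matrix}
Given $\alpha,p,q$ as in~\eqref{eqn:range} and $W\in\A_{p,q}$,
\begin{align*}
 \|WI_\alpha(W^{-1}\,\cdot)\|_{L^p\to L^{q,\infty}}
 &\le C(n,d,\alpha,p)[W]_{\A_{p,q}}^{\frac1q}
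 [W^q]_{\Ainf}^{\max(\frac1q,\frac1{p'})},\\
 \|M_{W,\alpha}\|_{L^p\to L^{q,\infty}}
 &\le C(n,d,\alpha,p)[W]_{\A_{p,q}}^{\frac1q}[W^q]_{\Ainf}^{\frac1q}.
\end{align*}
\end{theorem}

We compare these with earlier bounds in terms of $[W]_{\A_{p,q}}$
alone. The power in~\cite{CS} is $1+\frac1q$. For $p>1$ one can also
use the strong-type inequalities. Their sharp powers are
$(1-\frac\alpha n)\max(1,\frac{p'}q)$ for $I_\alpha$ and
$(1-\frac\alpha n)\frac{p'}q=\frac1q(1+\frac{p'}q)$ for the maximal
operator. For scalar weights these are due to Lacey, Moen, P\'erez and
Torres~\cite{LMPT}. For matrix weights they are due to Yang, Yuan and
Zhang~\cite{YYZ} and to Isralowitz and Moen~\cite{IM}, respectively.
When $p'>q$, that is, when
\[
 1\le p<\frac{2n}{n+\alpha},
\]
Theorem~\ref{thm:frac-matrix} gives the power $\frac2q$ for both
operators, which is strictly smaller than all of these. Altogether,
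the weak-type norms of the fractional integral and the fractional
maximal operator are bounded by $[W]_{\A_{p,q}}$ to the powers
\[
 \gamma_I:=\frac1q+\max\Big(\frac1q,\frac1{p'}\Big),\qquad
 \gamma_M:=\frac1q+\frac1q\min\Big(1,\frac{p'}q\Big).
\]
For $p'\le q$ these are the known strong-type powers. The next
theorem shows that $\gamma_I$ and $\gamma_M$ are sharp in the whole
range, as is the exponent in~\eqref{eqn:sio-matrix}. Multiplying by
the identity matrix gives examples for every $d$. Thus, in contrast
with singular integrals, the sharp powers for fractional operators are
the same for scalar and matrix weights.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$.
\begin{enumerate}
\item Given $1<p<\infty$, for each $0<\delta<1$ there is a weight $w$
with $[w]_{A_p}\gtrsim\delta^{-p}$ and
$\NN_p(w)\lesssim\delta^{-\frac1{p'}}$.
\item Given $\alpha,p,q$ as in~\eqref{eqn:range}, for all $t\ge1$,
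\begin{align*}
 \sup_{[w]_{A_{p,q}}\le t}
 \|wI_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}&\gtrsim t^{\gamma_I},\\
 \sup_{[w]_{A_{p,q}}\le t}
 \|wM_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}&\gtrsim t^{\gamma_M}.
\end{align*}
\end{enumerate}
\end{theorem}

In~\cite[Remark~1.10]{CS} the authors asked for necessary and
sufficient conditions in the fractional case. Sweeting~\cite{Sw} found
them for $M_\alpha$ when $p>1$. For $I_\alpha$, bounds under
conditions of $A_p^*$ type were studied by Wang~\cite{Wa}; see
also~\cite{WZ}. Our last theorem completes the answer for scalar
weights. For a cube $Q$ with center $x_Q$ and side length $\ell(Q)$,
let $K_Q(x)=(\ell(Q)+|x-x_Q|)^{\alpha-n}$, and set
\[
 \mathcal T_1(w):=\sup_Q\|w\chi_Q\|_{L^{q,\infty}}\|w^{-1}K_Q\|_{L^{p'}},
 \quad
 \mathcal T_2(w):=\sup_Q\|wK_Q\|_{L^{q,\infty}}\|w^{-1}\chi_Q\|_{L^{p'}}.
\]

\begin{theorem}\label{thm:frac-char}
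Given $\alpha,p,q$ as in~\eqref{eqn:range} and any weight $w$,
\[
 \|wI_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}
 \approx \mathcal T_1(w)+\mathcal T_2(w),
\]
with constants depending only on $n,\alpha,p$. When $p=1$ the same is
true for $M_\alpha$.
\end{theorem}

\begin{remark}
These are Lorentz space versions of the tail conditions of
Gabidzashvili and Kokilashvili from the two-weight theory of
$I_\alpha$; see~\cite{SW}. They do not imply $A_{p,q}$: when $n\ge2$
they hold for $w(x)=|x_1|^{-1/q}$ (Remark~\ref{rem:example}). So the
fractional analogue of Theorem~\ref{thm:sio-scalar} is false. We do
not address the matrix version of Theorem~\ref{thm:frac-char}, or the
characterization of~\eqref{eqn:weak-mult} when $p=1$.
\end{remark}

The paper is arranged as follows. Section~\ref{section:prelim}
contains notation and the known results that we use. We prove
Theorems~\ref{thm:sio-scalar} and~\ref{thm:sio-matrix} in
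Section~\ref{section:sio}, and Theorems~\ref{thm:frac-scalar},
\ref{thm:frac-matrix} and~\ref{thm:frac-char} in
Section~\ref{section:frac}. The examples for Theorem~\ref{thm:sharp}
are built in Appendix~\ref{section:example}.

\section{Preliminaries}\label{section:prelim}

Functions are defined on $\rn$ and take values in $\C$ or $\C^d$. For
real weights, restricting to real-valued functions changes the norms
above by at most a constant factor. Cubes have sides parallel to the
axes, and $3Q$ is the concentric triple of $Q$. We write $\avg f_Q$
for the average of $f$ on $Q$, and
$\avg f_{s,Q}=\avg{|f|^s}_Q^{1/s}$, with the essential supremum when
$s=\infty$. The constants implicit in $\lesssim$ and $\approx$ depend
only on $n,d,p,\alpha$.

For $1<s<\infty$ we will often use that
\begin{equation}\label{eqn:kolmogorov}
 \|g\|_{L^{s,\infty}}\le\sup_{0<|E|<\infty}|E|^{-\frac1{s'}}\int_E|g|\,dx
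 \le s'\|g\|_{L^{s,\infty}}.
\end{equation}
For $g\ge0$ and $0<t<1$, the normalized decreasing rearrangement of
$g$ on $Q$ is
\[
 g_Q^*(t)=\inf\{\lambda\ge0:|\{x\in Q:g(x)>\lambda\}|\le t|Q|\}.
\]
There is a set $E\subset Q$ with $|E|=t|Q|$ on which $g\ge g_Q^*(t)$.
If $0<u<\infty$ a.e., the lower Hardy--Littlewood rearrangement
inequality says that
\begin{equation}\label{eqn:HL}
 \avg{(g/u)^s}_Q\ge\int_0^1\Big(\frac{g_Q^*(t)}{u_Q^*(t)}\Big)^s\,dt.
\end{equation}
It follows from the layer cake formula and the bound
$|X\cap Y|\ge|X|+|Y|-|Q|$ for $X,Y\subset Q$.

\subsection*{Scalar operators}
The Riesz transform $R_j$ is the principal value convolution with
$\kappa_j(x)=c_nx_j|x|^{-n-1}$. It is antisymmetric and of weak type
$(1,1)$. Its truncations $R_j^\varepsilon$ are uniformly bounded on
$L^2$ and converge strongly to $R_j$. We set
\[
 I_\alpha f(x)=\int_\rn\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
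 M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n}\avg{|f|}_Q,
\]
and $M=M_0$. Note that $M_\alpha f\lesssim I_\alpha|f|$. We need the
following classical consequence of the Stein--Weiss theory of
conjugate harmonic functions.

\begin{prop}\label{prop:SW}
Let $\theta=\frac n{n+1}$, let $0\le g\in L^2$, and put
$G=(g^2+\sum_j|R_jg|^2)^{1/2}$. Then $(Mg)^\theta\le C(n)M(G^\theta)$.
\end{prop}

\begin{proof}
Let $P_y$ be the Poisson kernel and
$\Phi(\cdot,y)=P_y*(g,R_1g,\dots,R_ng)$. Since
$\theta>\frac{n-1}n$, the function $|\Phi|^\theta$ is
subharmonic~\cite[Chapter~VII, \S3]{St}. It is bounded for
$y\ge\varepsilon$, so
$|\Phi(\cdot,y+\varepsilon)|^\theta\le P_y*|\Phi(\cdot,\varepsilon)|^\theta$.
As $\varepsilon\to0$ we have
$|\Phi(\cdot,\varepsilon)|^\theta\to G^\theta$ in $L^{2/\theta}$.
Hence $(P_y*g)^\theta\le P_y*G^\theta\lesssim M(G^\theta)$. Finally,
$Mg\lesssim\sup_yP_y*g$ because $g\ge0$.
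\end{proof}

\subsection*{Scalar weights}
A weight is a measurable function with $0<w<\infty$ a.e. For
$1\le p<\infty$ and $q$ as in~\eqref{eqn:range},
\[
 [w]_{A_p}=\sup_Q\avg w_Q\avg{w^{-\frac1p}}_{p',Q}^p,\qquad
 [w]_{A_{p,q}}=\sup_Q\avg{w^q}_Q\avg{w^{-1}}_{p',Q}^q.
\]
Thus $[w]_{A_{p,q}}=[w^q]_{A_r}$ with $r=1+\frac q{p'}$. The
Fujii--Wilson characteristic
$[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)\,dx$ satisfies
$1\le[w]_{A_\infty}\lesssim[w]_{A_p}$. The sharp reverse H\"older
inequality of Hyt\"onen and P\'erez~\cite{HP}, followed by H\"older's
inequality, gives the next estimate.

\begin{prop}\label{prop:rhi}
There is $c=c(n)\in(0,1)$ such that if $[w]_{A_\infty}\le L$, then
$w(F\cap Q)\le2(|F|/|Q|)^{c/L}w(Q)$ for all cubes $Q$ and measurable
sets $F$.
\end{prop}

\subsection*{Matrix weights and operators}
A matrix weight is a measurable function whose values are positive
definite $d\times d$ matrices. If $e_1,\dots,e_d$ is the standard
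basis, then $\op B\approx\sum_i|Be_i|$. For self-adjoint matrices,
$\op{B_1B_2}=\op{B_2B_1}$. For $p>1$ the classes $\A_p$ and $\A_{p,q}$
are defined by the finiteness of
\begin{align*}
 [W]_{\A_p}&=\sup_Q\frac1{|Q|}\int_Q
 \avg{\op{W^{\frac1p}(x)W^{-\frac1p}}}_{p',Q}^p\,dx,\\
 [W]_{\A_{p,q}}&=\sup_Q\frac1{|Q|}\int_Q
 \avg{\op{W(x)W^{-1}}}_{p',Q}^q\,dx.
\end{align*}
For $p=1$ we put
$[W]_{\A_{1,q}}=\sup_Q\esssup_{y\in Q}\avg{\op{WW^{-1}(y)}^q}_Q$. The
scalar $A_\infty$ characteristics are
\[
 [W]_{\Ainf}=\sup_{e\ne0}\big[|W^{\frac1p}e|^p\big]_{A_\infty},\qquad
 [W^q]_{\Ainf}=\sup_{e\ne0}\big[|We|^q\big]_{A_\infty}.
\]
Since $|W(x)e|\le\op{W(x)W^{-1}(y)}|W(y)e|$, we have
$[W^q]_{\Ainf}\lesssim[W]_{\A_{p,q}}$. The fractional
Christ--Goldberg maximal operator is
\[
 M_{W,\alpha}f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n}\avg{|W(x)W^{-1}f|}_Q.
\]

For the following facts see~\cite{Go} and~\cite[Section~2]{IM}. When
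$p=1$ the last one is immediate from the definition.

\begin{prop}\label{prop:reducing}
If $U$ is a matrix weight, $1<s<\infty$, and $\op U^s$ is integrable
on $Q$, then there is a positive definite matrix $\V_Q$, called a
reducing matrix, with $|\V_Qe|\approx\avg{Ue}_{s,Q}$ for all
$e\in\C^d$. If $U=W\in\A_{p,q}$ and $s=q$, then
$\avg{\op{\V_QW^{-1}}}_{p',Q}\lesssim[W]_{\A_{p,q}}^{1/q}$.
\end{prop}

\section{Proof of Theorems~\ref{thm:sio-scalar}
and~\ref{thm:sio-matrix}}\label{section:sio}

Sufficiency of the $A_p$ condition is contained in
Theorem~\ref{thm:CS}, and scalar weights are the case $d=1$. So both
theorems will follow from~\eqref{eqn:sio-matrix}. Fix $1<p<\infty$,
put $U=W^{1/p}$, and suppose that $N=\NN_p(W)<\infty$. This means that
\begin{equation}\label{eqn:hyp}
 \|UR_jf\|_{L^{p,\infty}}\le N\|Uf\|_{L^p},\qquad 1\le j\le n,
\end{equation}
for all $f\in L^\infty_c(\rn,\C^d)$ with $Uf\in L^p$.

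We need two lemmas. The first passes from~\eqref{eqn:hyp} to averaging
operators. It uses the Fourier expansion of a reciprocal of the
kernel, a device due to Janson~\cite{Ja}.

\begin{lemma}\label{lemma:avg}
If $f$ is bounded and supported in a cube $Q$, and $Uf\in L^p$, then
\[
 \|\chi_QU\avg f_Q\|_{L^{p,\infty}}\lesssim N\|Uf\|_{L^p}.
\]
Furthermore, $N\gtrsim1$.
\end{lemma}

\begin{proof}
Dilating the weight does not change $N$, so we may assume that
$|Q|=1$. Take $\psi\in C_c^\infty$ equal to $1$ on $[-1,1]^n$, and let
$m_j(x)=c_n^{-1}x_j|x|^{n-1}\psi(x)$. Then $\sum_j\kappa_jm_j=1$ on
$[-1,1]^n\setminus\{0\}$. Each $m_j$ has compact support and bounded
weak derivatives up to order $n>\frac n2$. Hence
$m_j(x)=\int a_j(\xi)e^{i\xi\cdot x}\,d\xi$ for some $a_j\in L^1$. Put
$f_\xi(y)=e^{-i\xi\cdot y}f(y)$. By Fubini's theorem, for $x\in Q$,
\[
 \int_{|x-y|>\varepsilon}f(y)\,dy
 =\sum_j\int_\rn a_j(\xi)e^{i\xi\cdot x}R_j^\varepsilon f_\xi(x)\,d\xi.
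\]
Let $F\subset Q$ be a set on which $U$ is bounded. Multiply by $U(x)$,
take norms, integrate over $F$, and let $\varepsilon\to0$. The $L^2$
bounds for $R_j^\varepsilon$ allow us to use dominated convergence in
$\xi$. By~\eqref{eqn:kolmogorov} and~\eqref{eqn:hyp} we get
\[
 \int_F|U\avg f_Q|\,dx
 \le\sum_j\int_\rn|a_j(\xi)|\int_F|UR_jf_\xi|\,dx\,d\xi
 \lesssim N\|Uf\|_{L^p}|F|^{\frac1{p'}}.
\]
By monotone convergence this holds for all $F\subset Q$, and the first
claim follows from~\eqref{eqn:kolmogorov}.

For the second, choose $\lambda>0$ so that
$X=\{\lambda\le|Ue_1|\le2\lambda\}$ has positive measure. Choose $Q$
with $|X\cap Q|\ge\frac12|Q|$, and apply the first claim to
$f=\chi_{X\cap Q}e_1$.
\end{proof}

The second lemma is an unweighted reverse weak-type inequality. When
$n=1$ it can also be read off from the formula of Stein and
Weiss~\cite{StW} for the distribution of $H\chi_E$.

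\begin{lemma}\label{lemma:reverse}
There is $t_0=t_0(n)\in(0,1)$ with the following property. Let
$E\subset Q$, $|E|=s|Q|$, $0<s<t_0$, and let
$G=(\chi_E+\sum_j|R_j\chi_E|^2)^{1/2}$. Then
\[
 G_{3Q}^*(t)\gtrsim\frac st,\qquad s\le t\le t_0.
\]
\end{lemma}

\begin{proof}
Let $0<\lambda<1$. The Calder\'on--Zygmund cubes of $\chi_E$ at height
$\lambda$ cover almost all of $E$, and $E$ has density at most
$2^n\lambda$ in each. So $|\{M\chi_E>\lambda\}|\ge2^{-n}|E|/\lambda$.
Now use Proposition~\ref{prop:SW} and the standard estimate
$|\{Mh>\mu\}|\lesssim\mu^{-1}\int_{\{h>\mu/2\}}h\,dx$. For some
$c=c(n)>0$ and $\tau=c\lambda$ we obtain
\[
 \frac{|E|}\tau\lesssim\tau^{-\theta}\int_{\{G>\tau\}}G^\theta\,dx
 \lesssim\tau^{-\theta}|\{G>\tau\}|^{1-\theta}|E|^\theta.
\]
The second step is Kolmogorov's inequality, which applies because
$\theta<1$ and $\|G\|_{L^{1,\infty}}\lesssim|E|$. Hence there is
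$c_0=c_0(n)\in(0,1)$ such that
\begin{equation}\label{eqn:reverse}
 |\{G>\tau\}|\ge c_0|E|/\tau,\qquad 0<\tau\le c_0.
\end{equation}

By the size of the kernels, $G\le C_0s$ outside $3Q$, where
$C_0=C_0(n)\ge1$. Let $c_1=3^{-n}c_0/2$ and $t_0=c_1/C_0$. If
$s\le t\le t_0$, then $\tau=c_1s/t$ lies between $C_0s$ and $c_0$.
Therefore $\{G>\tau\}\subset3Q$, and by~\eqref{eqn:reverse} this set
has measure at least $2t|3Q|$. Thus $G_{3Q}^*(t)\ge\tau$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sio-matrix}}
Fix a nonzero $e\in\C^d$ and let $u=|Ue|$. No constant below depends
on $e$. For each cube $Q$ define
\[
 \rho_Q=\inf\{\avg{Uf}_{p,Q}:f\in L^\infty(Q,\C^d),\ \avg f_Q=e\}.
\]
This is finite, since we may take for $f$ a multiple of $\chi_Fe$
with $u$ bounded on $F$. If $f$ is admissible for $Q$, then
$3^nf\chi_Q$ is admissible for $3Q$, and so
\begin{equation}\label{eqn:rho}
 \rho_{3Q}\le3^{\frac n{p'}}\rho_Q.
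\end{equation}
By Lemma~\ref{lemma:avg},
$t^{1/p}u_Q^*(t)\le|Q|^{-1/p}\|u\chi_Q\|_{L^{p,\infty}}\lesssim N\rho_Q$.
Hence the function
\[
 \beta(t):=t^{1-p'}\inf_Q\Big(\frac{\rho_Q}{u_Q^*(t)}\Big)^{p'},
 \qquad 0<t<1,
\]
satisfies
\begin{equation}\label{eqn:beta-lower}
 \beta(t)\gtrsim N^{-p'}.
\end{equation}
The infimum is finite and nondecreasing in $t$, so $\beta$ is
measurable and locally bounded on $(0,1)$. The key step is to prove
that
\begin{equation}\label{eqn:key}
 \int_s^{t_0}\beta(t)\,\frac{dt}t\lesssim N^{p'}\beta(s),\qquad 0<s<t_0.
\end{equation}

Fix $s$ and a cube $Q$. Choose $E\subset Q$ with $|E|=s|Q|$ and
$u\ge u_Q^*(s)$ on $E$. Let $\varphi\in L_c^\infty$ be a scalar
function with $u\varphi\in L^p$. By antisymmetry,
\eqref{eqn:kolmogorov}, and~\eqref{eqn:hyp} with $f=\varphi e$,
\[
 \Big|\int_\rn\varphi\,R_j\chi_E\,dx\Big|
 \le\frac1{u_Q^*(s)}\int_Eu|R_j\varphi|\,dx
 \lesssim\frac{N|E|^{\frac1{p'}}}{u_Q^*(s)}\|u\varphi\|_{L^p}.
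\]
The functions $u\varphi$ are dense in $L^p$, so this bounds
$\|u^{-1}R_j\chi_E\|_{L^{p'}}$. The same bound holds for
$\|u^{-1}\chi_E\|_{L^{p'}}$ because $N\gtrsim1$. With $G$ as in
Lemma~\ref{lemma:reverse}, that lemma and~\eqref{eqn:HL} now give
\[
 s^{p'}\int_s^{t_0}\frac{dt}{t^{p'}u_{3Q}^*(t)^{p'}}
 \lesssim\avg{(G/u)^{p'}}_{3Q}
 \lesssim\frac{N^{p'}s}{u_Q^*(s)^{p'}}.
\]
Multiply by $s^{-p'}\rho_Q^{p'}$ and use~\eqref{eqn:rho} to get
\[
 \int_s^{t_0}\beta(t)\,\frac{dt}t
 \le\int_s^{t_0}t^{1-p'}\Big(\frac{\rho_{3Q}}{u_{3Q}^*(t)}\Big)^{p'}\frac{dt}t
 \lesssim N^{p'}s^{1-p'}\Big(\frac{\rho_Q}{u_Q^*(s)}\Big)^{p'}.
\]
Taking the infimum over $Q$ proves~\eqref{eqn:key}.

Inequality~\eqref{eqn:key} improves itself in a way familiar from
weighted Hardy inequalities. Let
$B(s)=1+\int_s^{t_0}\beta(t)\,\frac{dt}t$.
By~\eqref{eqn:beta-lower} and~\eqref{eqn:key} there is
$\eta\approx N^{-p'}$, with $\eta\le1$, such that $\beta\ge\eta$ on
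$(0,1)$ and $\beta\ge\eta B$ on $(0,t_0)$. Thus $-sB'(s)\ge\eta B(s)$
a.e., so $s^\eta B(s)$ is nonincreasing and $B(s)\ge(t_0/s)^\eta$. It
follows that
\[
 \beta(t)\ge t_0\,\eta\,t^{-\eta},\qquad 0<t<1.
\]
By the definition of $\beta$ we have
$u_Q^*(t)^p\le\rho_Q^p\,t^{-1}\beta(t)^{1-p}$ for every cube $Q$.
Therefore
\begin{equation}\label{eqn:strong-avg}
 \avg{|Ue|^p}_Q=\int_0^1u_Q^*(t)^p\,dt
 \lesssim\rho_Q^p\,\eta^{1-p}\int_0^1t^{\eta(p-1)-1}\,dt
 \lesssim N^{pp'}\rho_Q^p.
\end{equation}

It remains to recognize~\eqref{eqn:strong-avg} as the $\A_p$
condition. It shows that $\op U^p$ is locally integrable. Let $\W_Q$
be a reducing matrix for $U$ with exponent $p$. Since $e$ was
arbitrary, \eqref{eqn:strong-avg} says that
$|\W_Q\avg f_Q|\lesssim N^{p'}\avg{Uf}_{p,Q}$ for all bounded $f$.
Take $f=U^{-1}g$, where $g$ is bounded and supported in a subset of
$Q$ on which $U^{-1}$ is bounded, and pair with $e_i$. By duality,
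$\avg{U^{-1}\W_Qe_i}_{p',Q}\lesssim N^{p'}$ for each $i$, and so
\[
 \avg{\op{\W_QU^{-1}}}_{p',Q}\lesssim N^{p'}.
\]
On the other hand,
$\avg{\op{U\W_Q^{-1}}}_{p,Q}\approx\sum_i|\W_Q\W_Q^{-1}e_i|=d$. Since
\[
 \op{U(x)U^{-1}(y)}\le\op{U(x)\W_Q^{-1}}\op{\W_QU^{-1}(y)},
\]
we conclude that $[W]_{\A_p}\lesssim N^{pp'}$. \qed

\section{Proof of Theorems~\ref{thm:frac-scalar},
\ref{thm:frac-matrix} and~\ref{thm:frac-char}}\label{section:frac}

In this section we prove our upper bounds for fractional operators and
the characterization. In place of sparse domination we use a reduction
to concentric cubes, which is possible because $p<q$. Let $k(x,y)\ge0$
be measurable. For $f\ge0$ define
\[
 T_Qf(x)=\chi_Q(x)|Q|^{\frac\alpha n-1}\int_Qk(x,y)f(y)\,dy
\]
and
\[
 \mathcal If(x)=\int_\rn\frac{k(x,y)f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
 \mathcal Mf=\sup_QT_Qf.
\]
For $z\in\rn$ and $j\in\Z$ let $Q_j=Q_j(z)$ be the closed cube with
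center $z$ and side length $2^j$. Put
\[
 \mathcal I^zf=\sum_{j\in\Z}T_{Q_j}f,\qquad
 \mathcal M^zf=\sup_{j\in\Z}T_{Q_j}f.
\]
Below, $\|\cdot\|$ denotes the norm from $L^p$ to $L^{q,\infty}$,
taken over non-negative functions.

The next result is a weak-type form of the chain-packing principle of
Yang, Yuan and Zhang~\cite{YYZ}, which they proved for strong-type
estimates and trace to an idea of Lerner. We include a proof.

\begin{prop}\label{prop:chain}
With constants independent of $k$,
\[
 \|\mathcal I\|\lesssim\sup_z\|\mathcal I^z\|,\qquad
 \|\mathcal M\|\lesssim\sup_z\|\mathcal M^z\|.
\]
\end{prop}

\begin{proof}
There are $3^n$ dyadic grids such that every cube lies in a cube of
comparable size from one of them. Hence $\mathcal If$ is dominated by
a sum of $3^n$ terms $\sum_{Q\in\D}T_Qf$, and $\mathcal Mf$ by a sum
of $3^n$ terms $\sup_{Q\in\D}T_Qf$. By monotone convergence we may
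replace the grid $\D$ by a finite family $\F\subset\D$.

Fix $f\ge0$ with $\|f\|_{L^p}=1$ and a set $E$ with $0<|E|<\infty$.
The measure $d\mu=(f^p+|E|^{-1}\chi_E)\,dx$ has mass $2$. If
$\mu(Q)=0$, then $T_Qf=0$. Sort the other cubes into the families
\[
 \F_m=\{Q\in\F:2^{-m}<\mu(Q)\le2^{1-m}\},\qquad m\ge0.
\]
Each $\F_m$ has at most $2^{m+1}$ maximal cubes. Let $R$ be one of
them, and let $\mathcal C=\{Q\in\F_m:Q\subset R\}$. No two cubes of
$\mathcal C$ are disjoint, since otherwise $\mu(R)>2^{1-m}$. So they
are nested, have distinct side lengths, and share a point $z$. A cube
of $\mathcal C$ with side length $2^{j-1}$ lies in $Q_j(z)$. Therefore
\[
 \sum_{Q\in\mathcal C}T_Qf\lesssim\chi_R\,\mathcal I^z(f\chi_R),\qquad
 \sup_{Q\in\mathcal C}T_Qf\lesssim\chi_R\,\mathcal M^z(f\chi_R).
\]
By~\eqref{eqn:kolmogorov}, and since
$\frac1p+\frac1{q'}=1+\frac\alpha n$,
\[
 \int_E\sum_{Q\in\mathcal C}T_Qf\,dx
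 \lesssim\|\mathcal I^z\|\,\|f\chi_R\|_{L^p}|E\cap R|^{\frac1{q'}}
 \le\|\mathcal I^z\|\,|E|^{\frac1{q'}}\mu(R)^{1+\frac\alpha n}.
\]
Sum over $R$ and $m$. The series
$\sum_m2^{m+1}2^{(1-m)(1+\alpha/n)}$ converges, so the first
inequality follows from~\eqref{eqn:kolmogorov}. For the second, bound
the supremum over $\F$ by the sum of the suprema over the families
$\mathcal C$, and use the same estimate with $\mathcal M^z$.
\end{proof}

From now on fix $z$, and let $S_j=Q_j\setminus Q_{j-1}$. If
$x\in S_i$ and $y\in S_l$, then
\[
 \sum_j|Q_j|^{\frac\alpha n-1}\chi_{Q_j}(x)\chi_{Q_j}(y)
 \approx|Q_{\max(i,l)}|^{\frac\alpha n-1}.
\]
Separating the cases $l\le i$ and $l>i$, we find that almost everywhere
\begin{equation}\label{eqn:split}
 \mathcal I^zf\lesssim Pf+P'f,\qquad
 Pf=\sum_i\chi_{S_i}T_{Q_i}f,\qquad P'f=\sum_lT_{Q_l}(f\chi_{S_l}).
\end{equation}

\subsection*{Proof of Theorems~\ref{thm:frac-scalar}
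and~\ref{thm:frac-matrix}}
It suffices to treat matrix weights. Take
$k(x,y)=\op{W(x)W^{-1}(y)}$, so that
$|WI_\alpha(W^{-1}f)|\le\mathcal I|f|$ and
$M_{W,\alpha}f\le\mathcal M|f|$. Write $A=[W]_{\A_{p,q}}$ and
$L=[W^q]_{\Ainf}$. Since $Pf\le\mathcal M^zf$, by
Proposition~\ref{prop:chain} and~\eqref{eqn:split} we only need to
show that
\begin{equation}\label{eqn:goal}
 \|\mathcal M^z\|\lesssim A^{\frac1q}L^{\frac1q},\qquad
 \|P'\|\lesssim A^{\frac1q}L^{\frac1{p'}}.
\end{equation}

Let $\V_j$ be a reducing matrix for $W$ on $Q_j$ with exponent $q$,
and put
\[
 h_j(x)=|Q_j|^{-\frac1q}\op{W(x)\V_j^{-1}}\chi_{Q_j}(x).
\]
We have $k(x,y)\le\op{W(x)\V_j^{-1}}\op{\V_jW^{-1}(y)}$. So H\"older's
inequality and Proposition~\ref{prop:reducing} give, for $g\ge0$,
\begin{equation}\label{eqn:TQ}
 T_{Q_j}g\lesssim A^{\frac1q}\|g\|_{L^p}\,h_j.
\end{equation}
Each weight $|W\V_j^{-1}e_i|^q$ has $A_\infty$ characteristic at most
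$L$, and its average on $Q_j$ is comparable to $1$. By
Proposition~\ref{prop:rhi}, with $\epsilon=c/L$,
\begin{equation}\label{eqn:hj}
 \int_Fh_j^q\,dx\lesssim\Big(\frac{|F|}{|Q_j|}\Big)^\epsilon
\end{equation}
for every measurable set $F$.

Let $f\ge0$, $\|f\|_{L^p}=1$, and $0<|F|<\infty$. Choose $j_0$ with
$|Q_{j_0}|\le\frac12|F|<|Q_{j_0+1}|$, and let $F'=F\setminus Q_{j_0}$.
Then $|F'|\ge\frac12|F|$, and $h_j=0$ on $F'$ for $j\le j_0$. For
$j>j_0$, \eqref{eqn:hj} gives
$\|h_j\|_{L^q(F')}\lesssim2^{-(j-j_0)n\epsilon/q}$. Hence,
by~\eqref{eqn:TQ},
\[
 \|\mathcal M^zf\|_{L^q(F')}^q\lesssim A\sum_{j>j_0}2^{-(j-j_0)n\epsilon}
 \lesssim AL.
\]
Similarly, by Minkowski's and H\"older's inequalities,
\[
 \|P'f\|_{L^q(F')}
 \lesssim A^{\frac1q}\sum_{j>j_0}2^{-(j-j_0)n\epsilon/q}\|f\chi_{S_j}\|_{L^p}
 \lesssim A^{\frac1q}L^{\frac1{p'}}.
\]
Here we used that the shells $S_j$ are disjoint; the estimate is also
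valid for $p=1$. Now let $g$ be either $\mathcal M^zf$ or $P'f$. If
$F\subset\{g>\lambda\}$, then
$\lambda(\frac12|F|)^{1/q}\le\|g\|_{L^q(F')}$. Taking the supremum
over $F$ and $\lambda$ proves~\eqref{eqn:goal}. \qed

\subsection*{Proof of Theorem~\ref{thm:frac-char}}
If $x\in Q$, then $|x-y|^{\alpha-n}\gtrsim K_Q(y)$ for all $y$. By
this and symmetry, for $f\ge0$,
\[
 wI_\alpha(fw^{-1})\gtrsim w\chi_Q\int_\rn K_Qfw^{-1}\,dy,\qquad
 wI_\alpha(fw^{-1})\gtrsim wK_Q\int_Qfw^{-1}\,dy.
\]
Taking the supremum over $\|f\|_{L^p}=1$ gives the lower bound.

For the upper bound take $k(x,y)=w(x)/w(y)$. By
Proposition~\ref{prop:chain} and~\eqref{eqn:split} it is enough to
show that $\|P\|\lesssim\mathcal T_2(w)$ and
$\|P'\|\lesssim\mathcal T_1(w)$. These are weak-type Hardy
inequalities (compare~\cite{AM}), and we use the standard
decomposition according to the size of the integral. By monotone
convergence we may assume that $fw^{-1}$ is bounded and supported in
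finitely many shells.

Let $\sigma_i=\int_{Q_i}fw^{-1}\,dy$, so that
$Pf=w|Q_i|^{\frac\alpha n-1}\sigma_i$ on $S_i$. The sequence
$\sigma_i$ is nondecreasing and vanishes for large negative $i$. For
$m\in\Z$ put
\[
 J_m=\{i:2^m<\sigma_i\le2^{m+1}\},\qquad
 X_m=\bigcup_{i\in J_m}S_i,\qquad Y_m=X_{m-1}\cup X_m.
\]
Suppose $J_m\ne\emptyset$, and let $Q=Q_i$ with $i=\min J_m$. Then
$Pf\lesssim2^mwK_Q$ on $X_m$. The shells $S_l$ with
$\sigma_l\le2^{m-1}$ contribute at most $2^{m-1}$ to $\sigma_i$, so
\[
 2^{m-1}\le\int_{Q\cap Y_m}fw^{-1}\,dy
 \le\|w^{-1}\chi_Q\|_{L^{p'}}\|f\chi_{Y_m}\|_{L^p}.
\]
Hence
$\|\chi_{X_m}Pf\|_{L^{q,\infty}}\lesssim\mathcal T_2(w)\|f\chi_{Y_m}\|_{L^p}$.
Since $Pf=0$ off $\bigcup_mX_m$ and $q>p$,
\[
 \|Pf\|_{L^{q,\infty}}^q
 \lesssim\mathcal T_2(w)^q\sum_m\|f\chi_{Y_m}\|_{L^p}^q
 \lesssim\mathcal T_2(w)^q\|f\|_{L^p}^q.
\]

For $P'$ let instead
$\sigma_i=\sum_{l\ge i}|Q_l|^{\frac\alpha n-1}\int_{S_l}fw^{-1}\,dy$,
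so that $P'f=w\sigma_i$ on $S_i$. This sequence is nonincreasing and
vanishes for large $i$. Define $J_m,X_m,Y_m$ as before, and let
$Q=Q_i$ with $i=\max J_m$. Then $P'f\le2^{m+1}w\chi_Q$ on $X_m$. For
$l\ge i$ we have $|Q_l|^{\frac\alpha n-1}\lesssim K_Q$ on $S_l$.
Discarding again the shells with $\sigma_l\le2^{m-1}$, we get
\[
 2^{m-1}\lesssim\int_{Y_m}K_Qfw^{-1}\,dy
 \le\|w^{-1}K_Q\|_{L^{p'}}\|f\chi_{Y_m}\|_{L^p}.
\]
Summing over $m$ as above gives $\|P'\|\lesssim\mathcal T_1(w)$.

Finally, let $p=1$ and consider $M_\alpha$. The upper bound follows
from the one for $I_\alpha$. Since
$M_\alpha g\gtrsim K_Q\int_Q|g|\,dy$, the norm is at least a multiple
of $\mathcal T_2(w)$. It remains to see that
$\mathcal T_1(w)\lesssim\mathcal T_2(w)$. Tile $\rn$ by translates
$Q'$ of $Q$. For $x\in Q$ and $y\in Q'$ we have
$K_Q(y)\approx K_{Q'}(x)$, so
\[
 \|w\chi_Q\|_{L^{q,\infty}}\|w^{-1}K_Q\chi_{Q'}\|_{L^\infty}
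 \lesssim\|wK_{Q'}\|_{L^{q,\infty}}\|w^{-1}\chi_{Q'}\|_{L^\infty}
 \le\mathcal T_2(w).
\]
Take the supremum over $Q'$ and then over $Q$. \qed

\begin{remark}\label{rem:example}
Let $n\ge2$ and $w(x)=|x_1|^{-1/q}$. Then $w\notin A_{p,q}$, because
$w^q$ is not locally integrable. However, $\mathcal T_1(w)$ and
$\mathcal T_2(w)$ are finite. By homogeneity we need only consider
$\ell(Q)=1$, in which case $\chi_Q\lesssim K_Q$. Let
$\Delta=1+|(x_Q)_1|$. Since $|x_1|\le\Delta(1+|x-x_Q|)$ and
$n-\alpha-\frac1q>\frac n{p'}$, we have
$\|w^{-1}K_Q\|_{L^{p'}}\lesssim\Delta^{1/q}$.

Next, $K_Q(x)^q\le(1+|x-x_Q|)^{-n}$. Write $x=(x_1,x')$. Then
$w^qK_Q^q$ is at most a multiple of $\Delta^{-1}|x-x_Q|^{-n}$ where
$|x_1|\ge\Delta/4$, and of $|x_1|^{-1}(\Delta+|x'-x_Q'|)^{-n}$
elsewhere. Both functions have $L^{1,\infty}$ norm at most
$C\Delta^{-1}$, the second by Fubini's theorem. So
$\|wK_Q\|_{L^{q,\infty}}\lesssim\Delta^{-1/q}$, as required.
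\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:sharp}}\label{section:example}

\subsection*{Proof of (1)}
We combine a power weight with a jump. The two features multiply in
the $A_p$ characteristic, but only add in the weak-type norm. Let
$\Lambda=\delta^{1-p}$ and
\[
 w(x)=\begin{cases}\Lambda|x|^{\delta-n},&|x|\le1,\\ 1,&|x|>1.\end{cases}
\]
The cube $[-2,2]^n$ shows that
$[w]_{A_p}\gtrsim\Lambda/\delta=\delta^{-p}$. We must prove that
$\NN_p(w)\lesssim\Lambda^{1/p}=\delta^{-1/p'}$.

Let $u=w^{1/p}$, and let $f\in L^\infty_c$ with $\|uf\|_{L^p}=1$. Put
$\Omega_i=\{2^{i-1}<|x|\le2^i\}$ and
$\Omega_i^*=\Omega_{i-1}\cup\Omega_i\cup\Omega_{i+1}$. For
$x\in\Omega_i$,
\[
 |R_jf(x)|\lesssim|R_j(f\chi_{\Omega_i^*})(x)|
 +\frac1{|x|^n}\int_{|y|<|x|}|f(y)|\,dy
 +\int_{|y|>|x|}\frac{|f(y)|}{|y|^n}\,dy.
\]
Multiply by $u(x)$. Since
$\sup_{\Omega_i^*}u\lesssim\Lambda^{1/p}\inf_{\Omega_i^*}u$ and $R_j$
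is bounded on $L^p$, the first terms define a function of $L^p$ norm
at most $C\Lambda^{1/p}$.

For the other two terms we use H\"older's inequality. As $u$ is
radially nonincreasing, the second term is at most $C|x|^{-n/p}$. So
is the third when $|x|>1$. When $|x|\le1$,
\[
 \int_{|y|>|x|}\frac{|f(y)|}{|y|^n}\,dy
 \lesssim1+\Lambda^{-\frac1p}
 \Big(\int_{|y|>|x|}|y|^{-n-\frac{\delta p'}p}\,dy\Big)^{\frac1{p'}}
 \lesssim|x|^{-\frac\delta p},
\]
and the third term is at most $C\Lambda^{1/p}|x|^{-n/p}$. Since
$|x|^{-n/p}\in L^{p,\infty}$, this proves (1). \qed

\subsection*{Proof of (2)}
Let $r=1+\frac q{p'}$, so that $nr=(n-\alpha)q$. We will construct
$v=w^q$; recall that $[w]_{A_{p,q}}=[v]_{A_r}$. Up to constants we may
compute this characteristic with balls. For $t$ in a bounded range the
weight $w=1$ suffices, so we work with an integer parameter
$m\ge100^n$. The second example below adapts an idea
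from~\cite{LLOR1,LLOR2} (see also~\cite{CL}), where $\alpha=0$: the
weight is given one peak in each of many dyadic annuli.

Both examples are built from the functions
\[
 \psi_i(x)=\begin{cases}2^{in},&|x|\le1,\\
 \max\big(1,\,2^{in}m^{-1}|x|^{-n}\big),&|x|>1,\end{cases}
 \qquad m\le i<2m.
\]
We have $\psi_i=1$ outside $B(0,2^i/100)$, and we claim that
\begin{equation}\label{eqn:psi}
 \int_\rn(\psi_i-1)\,dx\lesssim2^{in},\qquad [\psi_i]_{A_1}\lesssim m.
\end{equation}
The first bound holds because $i/m\le2$. It implies that for $\rho>1$
the average of $\psi_i$ on $B(0,\rho)$ is at most
$C(1+2^{in}\rho^{-n})\lesssim m\inf_{B(0,\rho)}\psi_i$. For
$\rho\le1$, $\psi_i$ is constant on this ball. Given any ball
$B=B(x_0,\rho)$, let $B'=B(0,|x_0|+\rho)\supset B$. Then
$\avg{\psi_i}_B\lesssim\avg{\psi_i}_{B'}$. Indeed, if
$\rho\ge|x_0|/2$ the balls have comparable measure, and otherwise
$\sup_B\psi_i\le\inf_{B(0,|x_0|/2)}\psi_i$ by radial monotonicity.
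This proves~\eqref{eqn:psi}.

\medskip

For the first example take $v=\psi_m$, so that
$[v]_{A_r}\le[v]_{A_1}\lesssim m$. Let $g(y)=|y|^{-\alpha}$ for
$1<|y|<2^mm^{-1/n}$, and $g=0$ elsewhere. Since
$\frac nq+\alpha=\frac np$, we have
$\|wg\|_{L^p}\approx(2^{mn}/m)^{1/q}m^{1/p}$. On the unit ball,
$w=2^{mn/q}$ and $I_\alpha g\gtrsim m$. Hence
\begin{equation}\label{eqn:ex1}
 \|wI_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}
 \gtrsim m^{\frac1q+\frac1{p'}}.
\end{equation}

\medskip

For the second example let $x_i=(2^i,0,\dots,0)$. The balls
$B_i=B(x_i,2^i/100)$, $m\le i<2m$, are disjoint. Put
$\phi(x)=\prod_i\psi_i(x-x_i)$, $\Lambda=m^{\max(1,r-1)}$, and
\[
 v(x)=\begin{cases}1,&|x|\le1,\\
 \Lambda\min(|x|,4^m)^{n(r-1)}\phi(x),&|x|>1.\end{cases}
\]
We claim that $[v]_{A_r}\lesssim\Lambda$.

Consider first $B=B(0,\rho)$. We may assume that $\rho>1$; let
$\rho_*=\min(\rho,4^m)$. The ball $B$ meets $B_i$ only if
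$2^i\le2\rho$. So $\avg\phi_B\lesssim1$ by~\eqref{eqn:psi}, and
$\avg v_B\lesssim\Lambda\rho_*^{n(r-1)}$. If $r=1$ this is enough,
because $v\ge1$. If $r>1$, then
$v(x)^{1-r'}\le m^{-1}\min(|x|,4^m)^{-n}$ for $|x|>1$. Hence
$\avg{v^{1-r'}}_B\lesssim\rho_*^{-n}$ and
$\avg v_B\avg{v^{1-r'}}_B^{r-1}\lesssim\Lambda$.

Now let $B=B(x_0,\rho)$ be arbitrary. If $\rho\ge|x_0|/100$, then
$B\subset B(0,101\rho)$ and the previous case applies. Suppose that
$\rho<|x_0|/100$. If $B$ meets the closed unit ball, then
$1\le v\lesssim\Lambda$ on $B$. If not, then $|x|\approx|x_0|$ on $B$
and $B$ meets at most one $B_i$. So on $B$ the weight $v$ is
comparable to a constant or to a multiple of $\psi_i(\cdot-x_i)$.
Since $m\le\Lambda$, \eqref{eqn:psi} completes the proof of the claim.

Let $f=\chi_{B(0,1)}$, so that $fw^{-1}=f$. If $|x-x_i|\le1$, then
$M_\alpha f(x)\gtrsim2^{-i(n-\alpha)}$ and
$v(x)\approx\Lambda2^{inr}=\Lambda2^{i(n-\alpha)q}$. Thus
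$wM_\alpha f\gtrsim\Lambda^{1/q}$ on $m$ disjoint unit balls. As
$m=\Lambda^{\min(1,p'/q)}$, we get
\begin{equation}\label{eqn:ex2}
 \|wM_\alpha(\cdot\,w^{-1})\|_{L^p\to L^{q,\infty}}
 \gtrsim(\Lambda m)^{\frac1q}=\Lambda^{\gamma_M}.
\end{equation}

Given a large $t$, in each example choose the largest $m$ for which
our bound on $[v]_{A_r}$ is at most $t$. Then~\eqref{eqn:ex2} gives
the estimate for $M_\alpha$. When $p'\ge q$ it also gives the estimate
for $I_\alpha$, since then $\gamma_I=\gamma_M=\frac2q$ and
$M_\alpha f\lesssim I_\alpha f$. When $p'<q$ the estimate for
$I_\alpha$ follows from~\eqref{eqn:ex1}. \qed

\end{document}
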